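# Random-order packing/covering LPs without stability, small profits, or dependence on the number of packing rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta and Molinaro solve packing/covering multiple-choice LPs online in random order under three assumptions: the LP is stable, every profit is small compared with the optimum, and the width is $\Omega(\varepsilon^{-2}\log(m/\delta))$, where $m$ is the number of constraints. We remove stability. We remove the profit assumption for expected profit, and weaken it for high-probability profit. We also replace the number of packing constraints by a norm of the columns, which improves the bound of Kesselheim, Radke, Tönnis and Vöcking even for pure packing. A new lower bound shows that the resulting width is optimal up to a constant factor. At the width used by Gupta and Molinaro, we obtain the expected-profit guarantee in linear time.

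## 1. Problem and results

### 1.1 Model

There are $n$ requests, $p$ packing rows and $q$ covering rows, with $m=p+q\ge1$. Each request is a finite set of *options*. An option $o$ has a profit $\pi(o)\ge0$, a packing column $a(o)\in\mathbb R_+^p$ and a covering column $c(o)\in\mathbb R_+^q$. Every request contains a null option $\bot$ with zero data.

A fractional solution $x$ gives each request $r$ a distribution $x_r$ on its options. For a function $g$ on options, write $g(x_r)=\sum_o x_r(o)g(o)$ and $g(x)=\sum_r g(x_r)$. After scaling the rows, the LP is
$$\mathrm{OPT}=\max\{\pi(x):\ a(x)\le\mathbf 1,\ c(x)\ge\mathbf 1\}.$$
We always assume that it is feasible. It has *width* at least $B$ if all packing and covering entries are at most $1/B$.

The requests arrive in uniformly random order $r_1,\dots,r_n$. The algorithm knows $n$ and irrevocably picks one option at each arrival. Let $\mathrm{ALG}$ be its profit, and let $\mathcal C$ be the event that every covering row receives at least $1-\varepsilon$. The algorithm is **$(\varepsilon,\delta)$-good** if it never violates a packing row and
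$$\Pr[\mathcal C]\ge1-\delta,\qquad \mathbb E[\mathrm{ALG}\cdot\mathbf 1_{\mathcal C}]\ge(1-\varepsilon)\,\mathrm{OPT}.$$

### 1.2 Best previous results

**Mixed LPs.** The main theorem of Gupta and Molinaro [GM] takes $\delta\le\varepsilon$ and $B=\Theta(\varepsilon^{-2}\log(m/\delta))$. It assumes that

1. the width is at least $B$;
2. every profit is at most $\mathrm{OPT}/B$;
3. the LP is $(\varepsilon,\sigma)$-*stable*, for a known $\sigma\ge1$: relaxing the covering rows to $1-\varepsilon$ raises the optimum by a factor of at most $1+\sigma\varepsilon$.

With probability $1-O(\delta\log(1/\varepsilon))$, their algorithm satisfies the packing rows, covers each covering row to $1-O(\varepsilon)$, and earns $(1-O(\sigma\varepsilon))\mathrm{OPT}$. To my knowledge this is still the best multiplicative guarantee for mixed LPs in random order. The recent sample-based results of Faw, Singla and Wang [FSW] for mixed LPs use [GM] as their random-order subroutine.

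Related results need assumptions of a similar kind. Agrawal and Devanur [AD] give additive bounds that scale with a sensitivity parameter. Zhang et al. [Z+] treat i.i.d. arrivals with small profits and a feasibility margin. Bounds for constrained online convex optimization without Slater's condition, such as [YLL], are additive and of order at least $\sqrt n$.

**Pure packing.** Kesselheim, Radke, Tönnis and Vöcking [KRTV] obtain the ratio $1-O(\sqrt{\log(2d)/B})$ for arbitrary profits, where $d$ is the maximum number of nonzeros in a column. They solve an LP at every arrival. The faster algorithms of [AD, GM] need small profits or only one non-null option per request.

With $p$ packing rows, width $\Omega(\varepsilon^{-2}\log(2p))$ is necessary for ratio $1-\varepsilon$. This is due to Kleinberg [K] for $p=1$ and to Agrawal, Wang and Ye [AWY] in general.

*Offline*, Chekuri, Quanrud and Torres [CQT] round packing LPs with loss $\varepsilon$ at width $O(\varepsilon^{-2}\log(\Delta_1/\varepsilon))$, where $\Delta_1=B\max_o\|a(o)\|_1$.

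### 1.3 New results

A *profile* is a sequence $1/B\ge u_1\ge\dots\ge u_p\ge0$ such that the $j$-th largest entry of every packing column is at most $u_j$. Define
$$H=\sum_{j=1}^p \frac{u_j}{j}.$$
The algorithm of Theorem 1 is given a profile and solves one LP per arrival. Throughout, $\varepsilon,\delta\in(0,1/2]$ and $C$ is a sufficiently large absolute constant.

**Theorem 1.** Put $\Lambda=\ln\frac{q+1}{\varepsilon\delta}$.

- **(a)** There is an algorithm that is $(\varepsilon,\delta)$-good on every feasible instance with $H+\Lambda/B\le\varepsilon^2/C$.
- **(b)** If in addition every profit is at most $\varepsilon^2\mathrm{OPT}/(C\Lambda)$, then with probability at least $1-\delta$ both $\mathcal C$ and $\mathrm{ALG}\ge(1-\varepsilon)\mathrm{OPT}$ hold.
- **(c)** If $q=0$, there is an always feasible algorithm with $\mathbb E[\mathrm{ALG}]\ge(1-60\sqrt H)\,\mathrm{OPT}$.

If columns have at most $d\le m$ nonzero packing entries, we may take $H\le(1+\ln d)/B$. So (a) and (b) give the guarantee of [GM] with no stability assumption and no factor $\sigma$, and (c) contains the bound of [KRTV] stated above.

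More generally, suppose that for some $\nu>0$ and $\Delta\ge1$,
$$\sum_i (B\,a_i(o))^\nu\le\Delta\quad\text{for every option }o. \tag{1}$$
Then $u_j=B^{-1}\min\{1,(\Delta/j)^{1/\nu}\}$ is a profile. Comparing the sum with an integral gives
$$H\le(1+\nu+\ln\Delta)/B. \tag{2}$$
For example, completely dense packing columns of Euclidean norm $O(1/B)$ admit the ratio $1-O(B^{-1/2})$ for any number of rows. The earlier bound for them is $1-O(\sqrt{\log p/B})$. The case $\nu=1$ achieves the offline bound of [CQT] online, without the $1/\varepsilon$ inside the logarithm.

**Theorem 2 (linear time).** There is a deterministic algorithm that is $(\varepsilon,\delta)$-good on every feasible instance of width at least $C\varepsilon^{-2}\ln\frac m{\varepsilon\delta}$. It uses $O(m+N)$ arithmetic operations and elementary function evaluations, where $N$ is the number of options plus the number of nonzero entries.

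**Theorem 3 (lower bound).** There are absolute constants $c_0,\varepsilon_0>0$ with the following property. For $\varepsilon,\delta\le\varepsilon_0$ and $q\ge1$, no algorithm is $(\varepsilon,\delta)$-good on all feasible instances with $q$ covering rows and width at least $c_0\varepsilon^{-2}\ln\frac q{\varepsilon\delta}$. This holds even for fractional algorithms, with $p=0$ and at most one nonzero entry per column.

So sparsity removes the dependence on the number of packing rows, but cannot remove the dependence on the number of covering rows.

**Corollary 4.** Fix $\nu$, and let $\varepsilon,\delta$ be sufficiently small. On instances satisfying (1), the width necessary and sufficient for an $(\varepsilon,\delta)$-good algorithm is
$$\Theta\Big(\varepsilon^{-2}\log\frac{\Delta q}{\varepsilon\delta}\Big)\ \text{ if } q\ge1,\qquad \Theta\big(\varepsilon^{-2}\log(2\Delta)\big)\ \text{ if } q=0.$$

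*Proof.* Sufficiency follows from Theorem 1 and (2). For necessity, combine Theorem 3 with the lower bound of [K, AWY] for $\lfloor\Delta\rfloor$ packing rows. The latter persists when $q\ge1$: add requests that serve only the covering rows, which an algorithm for the packing instance can interleave at random by itself. ∎

**Limitations.** Theorem 2 depends on $m$ rather than $H$, and it controls profit only in expectation. For an arbitrary profile, I show only that the loss in Theorem 1(c) is optimal up to a factor $O(\sqrt{\log\log(p+2)})$. Indeed, the known lower bound applied to $j$ rows of width $1/u_j$ gives loss $\Omega(\min\{1,\sqrt{u_j\ln(2j)}\})$, while $H=O(\log\log(p+2))\cdot\max_j u_j\ln(2j)$.

**Ideas and credit.** Re-solving a sample LP and exposing the order backwards come from [KRTV]. Treating small entries separately from large ones appears offline in [CQT]. The new step in Theorem 1 is to split each row into token buckets, one for each entry size, and to bound rejections by a gambler's-ruin argument in reversed time.

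Theorem 2 uses exponential potentials as in [DJSW, GM, AD] and a maximal inequality as in [GM]. Ghuge, Singla and Wang [GSW] use the fact that exponential prices need only a crude estimate of the optimum. The new step is to stop pursuing profit once the potential is large, since a large potential already pays for the benchmark in expectation.

## 2. Preliminaries

Let $Y$ be the sum of a fixed-size sample drawn without replacement from numbers in $[0,s]$. By Hoeffding [Ho, Theorem 4], the expectation of a continuous convex function of $Y$ is at most its value for sampling with replacement. Hence
$$\mathbb E\,e^{zY/s}\le\exp\big((e^z-1)\,\mathbb EY/s\big)\qquad(z\in\mathbb R). \tag{3}$$
This gives the usual Chernoff bounds for $0\le z\le1$:
$$\Pr[Y\ge(1+z)\mu]\le e^{-z^2\mu/(3s)}\ \text{ if }\mathbb EY\le\mu,\qquad \Pr[Y\le(1-z)\mu]\le e^{-z^2\mu/(2s)}\ \text{ if }\mathbb EY\ge\mu. \tag{4}$$

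**Lemma 5.** Suppose $\mathbb EY\le\mu$, $0<\theta\le1$ and $L\ge1$. Put $K=(1+\theta)\mu+sL/\theta$. Then $\mathbb E(Y-K)_+\le\theta Ke^{-L}$.

*Proof.* Let $z=\max\{\theta,s/(\theta K)\}$, which is at most $1$. Use $y_+\le(s/z)e^{zy/s-1}$, inequality (3), and $e^z-1\le z+z^2$ to get
$$\mathbb E(Y-K)_+\le\frac sz\exp\Big(-1+\frac zs\Big((z-\theta)\mu-\frac{sL}\theta\Big)\Big).$$
We have $(z-\theta)\mu\le s\mu/(\theta K)\le s/\theta$. So the exponent is at most $-1-(z/\theta)(L-1)\le-L$. Finally, $s/z\le\theta K$. ∎

**The benchmark.** Both upper bounds use a small parameter $\eta$ and the following solution, which appears only in the analysis. Let $x^*$ be optimal for the LP. Let $x^P$ be optimal after deleting the covering rows, with profit $P\ge\mathrm{OPT}$. Put
$$x^\circ=(1-\eta)x^*+\eta x^P,\qquad V=\pi(x^\circ).$$
Then
$$a(x^\circ)\le\mathbf 1,\qquad c(x^\circ)\ge(1-\eta)\mathbf 1,\qquad \max\{\mathrm{OPT},\eta P\}\le V\le P. \tag{5}$$
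In particular, every solution satisfying the packing rows earns at most $V/\eta$.

## 3. Proof of Theorem 1

Fix $0<\eta\le1/20$ and $\ell\ge1$ such that
$$H+u_1\ell\le\eta^2,\qquad c_i(o)\le\eta^2/\ell\ \text{ for all }i,o,\qquad 3qe^{-\ell}\le\eta^2. \tag{6}$$
Set $u_1=0$ if $p=0$.

The *targets* are the pairs $(g,\gamma)=(c_i,1)$ for $i\le q$. If $\mathrm{OPT}>0$ and all profits are at most $\eta^2\mathrm{OPT}/\ell$, then $(\pi,\mathrm{OPT})$ is also a target. Every target satisfies
$$0\le g\le\eta^2\gamma/\ell,\qquad g(x^\circ)\ge(1-\eta)\gamma.$$

**Proposition 6.** Under (6), the algorithm below never violates a packing row, and $\mathbb E[\mathrm{ALG}]\ge(1-41\eta)V$. With probability at least $1-4(q+1)e^{-\ell}/\eta$, the accepted options have total $g$-value at least $(1-40\eta)\gamma$ for every target $(g,\gamma)$.

### 3.1 Buckets

If $u_1=0$, there are no buckets. Otherwise, for $k=0,1,2,\dots$ put
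$$s_k=2^{-k}u_1,\qquad N_k=|\{j:u_j>s_{k+1}\}|\ge1,\qquad L_k=\ell+k+\ln N_k.$$
Packing row $i$ has one *bucket* $\beta=(i,k)$ for each $k$. Write $s_\beta=s_k$ and $L_\beta=L_k$, and let
$$a_\beta(o)=a_i(o)\cdot\mathbf 1[s_{k+1}<a_i(o)\le s_k].$$
Thus $a_i$ is the sum of the $a_\beta$ over the buckets of row $i$. We need two properties:
$$\sum_{\beta\text{ in row }i}s_\beta L_\beta\le4\eta^2\quad\text{for every row }i, \tag{7}$$
$$\sum_{\beta:\,a_\beta(o)>0}e^{-L_\beta}\le2e^{-\ell}\quad\text{for every option }o. \tag{8}$$

For (8), a column has at most $N_k$ entries in $(s_{k+1},s_k]$, and $\sum_ke^{-k}<2$. For (7), note that
$$H=\int_0^\infty\sum_{j:\,u_j>z}\frac1j\,dz\ \ge\ \sum_k(s_{k+1}-s_{k+2})\ln N_k=\frac14\sum_ks_k\ln N_k.$$
Also $\sum_ks_k(\ell+k)=u_1(2\ell+2)\le4u_1\ell$. Now apply (6).

### 3.2 The algorithm

Let $\theta_t=\eta\sqrt{n/t}$. Then $\theta_t\ge\eta$ and $\frac1n\sum_{t=1}^n\theta_t\le2\eta$.

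For a set $S$ of $t$ requests, let $x^S$ be an optimal solution of the following LP on those requests:
$$\max\Big\{\pi(x):\ a(x)\le(1-5\eta)\tfrac tn\mathbf 1,\ \ c(x)\ge(1-18\theta_t)\tfrac tn\mathbf 1\Big\}. \tag{9}$$
If (9) is infeasible, let $x^S$ choose only null options.

We require $x^S$ to depend on $S$ but not on its arrival order. To arrange this, label the arrivals by an independent uniform permutation, and run a deterministic solver on the requests sorted by label. The resulting labelling of the requests is independent of their arrival order, and we condition on it.

Bucket $\beta$ starts with balance $s_\beta L_\beta/\eta$. Only buckets touched by an observed option need to be stored. At time $t$, with $S_t=\{r_1,\dots,r_t\}$:

1. Compute $x^{S_t}$. Add $(1+\eta)y_\beta(t)$ to each bucket $\beta$, where $y_\beta(t)=a_\beta(x^{S_t})/t$.
2. Draw a tentative option $o_t$ from the distribution $x^{S_t}_{r_t}$.
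3. If every bucket $\beta$ holds at least $a_\beta(o_t)$, accept $o_t$ and subtract these amounts. Otherwise reject it and choose $\bot$.

By (7) and (9), the buckets of one row receive at most $4\eta+(1+\eta)(1-5\eta)\le1$ in total. So the packing rows are never violated.

### 3.3 The sample LP

**Lemma 7.** Let $S$ be a uniformly random set of $t$ requests. Write $f=t/n$ and $\theta=\theta_t$. Then
$$\mathbb E\,\pi(x^S)\ge(1-18\theta)fV.$$
Moreover, with probability at least $1-3(q+1)e^{-\ell}$, every target satisfies $g(x^S)\ge(1-18\theta)f\gamma$.

*Proof.* Both claims are trivial if $\theta\ge1/18$, so assume $\theta<1/18$. We construct a solution of (9) by trimming $x^\circ$. Put
$$Y_\beta=\sum_{r\in S}a_\beta(x^\circ_r),\qquad K_\beta=(1+\theta)f\,a_\beta(x^\circ)+2s_\beta L_\beta/\theta.$$
Since $\eta^2=\theta^2f$, property (7) shows that the $K_\beta$ of one row sum to at most $(1+9\theta)f$.

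Let $\varphi(o)$ be the minimum of $1$ and all ratios $K_\beta/Y_\beta$ with $a_\beta(o)>0$, reading division by zero as $\infty$. For $r\in S$ and $o\ne\bot$, set
$$\tilde x_r(o)=\alpha\,\varphi(o)\,x^\circ_r(o),\qquad \alpha=\frac{1-5\eta}{1+9\theta}\ge1-14\theta.$$
Put the remaining mass on $\bot$. Then $a_\beta(\tilde x)\le\alpha K_\beta$, so $\tilde x$ always satisfies the packing rows of (9).

Condition on $r\in S$. Request $r$ contributes at most $s_\beta\le s_\beta L_\beta/\theta$ to $Y_\beta$. The rest of $Y_\beta$ is the sum of a sample without replacement, with mean at most $f\,a_\beta(x^\circ)$. Lemma 5 therefore gives
$$\mathbb E[(Y_\beta-K_\beta)_+\mid r\in S]\le\theta K_\beta e^{-L_\beta}.$$
We also have $1-\varphi(o)\le\sum_{\beta:a_\beta(o)>0}(Y_\beta-K_\beta)_+/K_\beta$. By (8), $\mathbb E[1-\varphi(o)\mid r\in S]\le2\theta e^{-\ell}$.

For $g\in\{\pi,c_1,\dots,c_q\}$, write $g(\tilde x)=\alpha(G-D)$, where
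$$G=\sum_{r\in S}g(x^\circ_r),\qquad D=\sum_{r\in S}\sum_o(1-\varphi(o))\,x^\circ_r(o)\,g(o)\ge0.$$
With $\mu=f\,g(x^\circ)$, we have
$$\mathbb EG=\mu,\qquad \mathbb ED\le2\theta e^{-\ell}\mu. \tag{10}$$

Suppose $(g,\gamma)$ is a target. By (4),
$$\Pr[G\le(1-2\theta)\mu]\le e^{-2(1-\eta)\ell}\le e^{-\ell}.$$
By Markov's inequality, $\Pr[D\ge\theta\mu]\le2e^{-\ell}$. So, except with probability $3e^{-\ell}$,
$$g(\tilde x)\ge(1-14\theta)(1-3\theta)(1-\eta)f\gamma\ge(1-18\theta)f\gamma.$$
If this holds for all covering rows, then $\tilde x$ is feasible for (9). In that case $x^S$ is also feasible and $\pi(x^S)\ge\pi(\tilde x)$. A union bound proves the second claim.

For the first claim, (10) gives $\mathbb E\,\pi(\tilde x)\ge(1-15\theta)fV$, with no assumption on the profits. We always have $\pi(\tilde x)\le V$, and $\tilde x$ is infeasible with probability at most $3qe^{-\ell}\le\eta^2\le\theta f$. Hence $\mathbb E\,\pi(x^S)\ge(1-16\theta)fV$. ∎

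### 3.4 Rejections are rare

Let $\mathcal G_t$ be the $\sigma$-field generated by $S_t$ and the pairs $(r_v,o_v)$ with $v>t$. Then $\mathcal G_n\subseteq\dots\subseteq\mathcal G_0$, and $o_t$ is $\mathcal G_{t-1}$-measurable.

Tentative options do not depend on the balances, and those after time $t$ do not depend on the order within $S_t$. So, given $\mathcal G_t$, the request $r_t$ is uniform in $S_t$. For every function $g$ on options this gives
$$\mathbb E[g(o_t)\mid\mathcal G_t]=g(x^{S_t})/t. \tag{11}$$

**Lemma 8.** $\Pr[o_t\text{ is rejected}\mid\mathcal G_{t-1}]\le12\eta e^{-\ell}$.

*Proof.* Fix a bucket $\beta$, and write $s=s_\beta$ and $L=L_\beta$. Let $b_\tau\ge0$ be its balance after step $\tau$, so $b_0=sL/\eta$. The bucket can block $o_t$ only if $b_{t-1}<s$. Let $\rho$ be the probability of the event $b_{t-1}<s$ given $\mathcal G_{t-1}$.

For $0\le\tau\le t-1$, define
$$Z_\tau=\sum_{v=\tau+1}^{t-1}\big(a_\beta(o_v)-(1+\eta)y_\beta(v)\big).$$
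At most $a_\beta(o_v)$ is withdrawn at time $v$, so $b_{t-1}\ge b_\tau-Z_\tau$. Thus $b_{t-1}<s$ implies
$$Z_\tau>-s\ \text{ for every }\tau,\qquad\text{and}\qquad Z_0>sL/\eta-s. \tag{12}$$

By convexity and (11),
$$\mathbb E[e^{\eta a_\beta(o_v)/s}\mid\mathcal G_v]\le1+(e^\eta-1)y_\beta(v)/s\le e^{\eta(1+\eta)y_\beta(v)/s}.$$
Hence, as $\tau$ runs from $t-1$ down to $0$, the process $e^{\eta Z_\tau/s}$ is a supermartingale with respect to $(\mathcal G_\tau)$. It starts at $1$.

Stop it when $Z_\tau\le-s$ or $\tau=0$. One step lowers $Z$ by at most $2s$, so the stopped value is always at least $e^{-3\eta}$. On the event (12), it exceeds $e^{L-\eta}$. Optional stopping gives
$$1\ge\rho e^{L-\eta}+(1-\rho)e^{-3\eta}\ge1-3\eta+\rho(e^{L-\eta}-1).$$
Since $L\ge1$ and $\eta\le1/20$, we have $e^{L-\eta}-1\ge e^L/2$. Therefore $\rho\le6\eta e^{-L}$.

The set of buckets used by $o_t$ is $\mathcal G_{t-1}$-measurable. Sum over this set and apply (8). ∎

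### 3.5 Proof of Proposition 6

Lemma 8 bounds the conditional rejection probability by $5\eta$. With (11) and Lemma 7, this gives
$$\mathbb E[\mathrm{ALG}]\ge(1-5\eta)\sum_t\frac{\mathbb E\,\pi(x^{S_t})}t\ge(1-5\eta)(1-36\eta)V\ge(1-41\eta)V.$$

Call time $t$ *bad* if the target inequalities in Lemma 7 do not all hold for $S_t$. By Markov's inequality, there are at most $\eta n$ bad times, except with probability $3(q+1)e^{-\ell}/\eta$.

Fix a target $(g,\gamma)$ and define
$$\mu_t=g(x^{S_t})/t,\qquad \bar\mu_t=\min\{\mu_t,\gamma/n\},\qquad h_t=g(o_t)\,\bar\mu_t/\mu_t,$$
with $h_t=0$ if $\mu_t=0$. Then $h_t\le g(o_t)$, the variable $h_t$ is $\mathcal G_{t-1}$-measurable, and $\mathbb E[h_t\mid\mathcal G_t]=\bar\mu_t$. If at most $\eta n$ times are bad, then $\sum_t\bar\mu_t\ge(1-37\eta)\gamma$.

Put $\lambda=\ell/(\eta\gamma)$, so that $0\le\lambda h_t\le\eta$. Since $e^{-y}\le1-(1-\eta)y$ on $[0,\eta]$,
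$$\mathbb E[e^{-\lambda h_t}\mid\mathcal G_t]\le e^{-(1-\eta)\lambda\bar\mu_t}.$$
Successive conditioning gives $\mathbb E\exp\big(\lambda\sum_t((1-\eta)\bar\mu_t-h_t)\big)\le1$. So, except with probability $e^{-\ell}$,
$$\sum_th_t\ge(1-\eta)\sum_t\bar\mu_t-\eta\gamma.$$

By Lemma 8, the sum of $h_t$ over rejected times has expectation at most $12\eta e^{-\ell}\gamma$. It is therefore at most $\eta\gamma$, except with probability $12e^{-\ell}$.

When all these estimates hold, the accepted $g$-value is at least
$$(1-\eta)(1-37\eta)\gamma-2\eta\gamma\ge(1-40\eta)\gamma.$$
The total failure probability over all targets is at most $(q+1)(3/\eta+13)e^{-\ell}\le4(q+1)e^{-\ell}/\eta$. ∎

### 3.6 Choice of parameters

For (a) and (b), take $\eta=\varepsilon/50$ and
$$\ell=\ln\frac{4(q+1)}{\eta^3\delta}=O(\Lambda).$$
For large $C$, condition (6) holds. The failure probability in Proposition 6 is then at most $\eta^2\delta$, so $\Pr[\mathcal C]\ge1-\eta^2\delta$. By (5),
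$$\mathbb E[\mathrm{ALG}\cdot\mathbf 1_{\mathcal C}]\ge(1-41\eta)V-\eta^2P\ge(1-42\eta)V\ge(1-\varepsilon)\mathrm{OPT}.$$
This proves (a). Under the hypothesis of (b), either $\mathrm{OPT}=0$ or $(\pi,\mathrm{OPT})$ is a target, so (b) follows.

For (c), the cases $H=0$ and $60\sqrt H\ge1$ are trivial. Otherwise take $\ell=1$ and $\eta=\sqrt{2H}\le1/20$. Condition (6) holds because $u_1\le H$ and $q=0$. Finally, $41\sqrt2<60$. ∎

## 4. Proof of Theorem 2

Set
$$\eta=\frac\varepsilon{100},\qquad \Gamma=\frac m{\eta\delta}\ge400,\qquad \ell=10\ln\Gamma,\qquad B=\frac\ell{\eta^2},\qquad \lambda=\eta B,\qquad M=\Gamma^5.$$
For large $C$, the width is at least this $B$. If $n<B$, feasibility forces $q=0$, and taking every request's most profitable option is optimal. So assume $n\ge B$.

Let $n_0=\lceil\eta n\rceil$ and $n_1=\lfloor(1-12\eta)n\rfloor$. The times $n_0<t\le n_1$ are *active*. Their fraction $A=(n_1-n_0)/n$ lies in $[1-14\eta,\,1-13\eta]$.

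Put $\vartheta_t=\eta\sqrt{n/(n-t+1)}$. Then $\frac1n\sum_t\vartheta_t\le2\eta$, and $\eta\le\vartheta_t\le1/4$ at active times.

### 4.1 The algorithm

Choose $\bot$ at inactive times. After time $n_0$, compute the optimum $Q$ of the following fractional multiple-choice knapsack on the first $n_0$ requests: option $o$ has profit $\pi(o)$ and size $\|a(o)\|_\infty$, and the capacity is $1$. Note that $Q\le P$. Put $\kappa=\eta^2Q/m$.

Call a request *large* if one of its options has profit greater than $Q$. Let $\tilde\pi=0$ on the options of large requests, and $\tilde\pi=\pi$ on all other options.

Keep a weight $w_i$ for each row, initially $1$. At an active time $t$, an option $o$ would multiply $w_i$ by
$$(1+\lambda a_i(o))\,e^{-\lambda(1+4\vartheta_t)/n}\ \text{ for a packing row},\qquad (1-\lambda c_i(o))\,e^{\lambda(1-4\vartheta_t)/n}\ \text{ for a covering row}.$$
All these factors lie in $(0,2]$. Let $\Phi_t(o)$ be the resulting sum of the weights, and let $\Phi_{n_0}=m$. At each active time:

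1. If $\Phi_\tau\le M$ for all $n_0\le\tau<t$ (*profit mode*), let $o_t$ maximize $\tilde\pi(o)-\kappa\Phi_t(o)$. Otherwise let $o_t$ minimize $\Phi_t(o)$.
2. Update the weights using $o_t$, and put $\Phi_t=\Phi_t(o_t)$.
3. If $r_t$ is large, play its most profitable option. Otherwise play $o_t$. As a safeguard, play $\bot$ instead if a packing row would be violated.

**Running time.** The fractional multiple-choice knapsack can be solved in linear time [D, Ze]. Store the packing weights as one common factor times individual values, and maintain their sum. Do the same for the covering weights. Evaluating or applying an option then takes constant time plus time proportional to its number of nonzeros. The total is $O(m+N)$.

### 4.2 Four likely events

Let $\mathcal F_t$ be generated by $r_1,\dots,r_t$, and let $R_t=\{r_t,\dots,r_n\}$. Call an active time $t$ *regular* if, averaged over $r\in R_t$,

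- each $a_i(x^\circ_r)$ is at most $(1+4\vartheta_t)/n$, and
- each $c_i(x^\circ_r)$ is at least $(1-4\vartheta_t)/n$.

Regularity of $t$ is $\mathcal F_{t-1}$-measurable. Since $1+y\le e^y$, at a regular time we have
$$\mathbb E[\Phi_t(x^\circ_{r_t})\mid\mathcal F_{t-1}]\le\Phi_{t-1}. \tag{13}$$

**Event $E_1$: every active time is regular.** The average of a fixed function over $R_t$ is a martingale in $t$. Apply Doob's inequality to its exponentials. It shows that the bounds (4) for the average of a sample of size $h$ also bound the probability of that deviation at *some* time with $|R_t|\ge h$.

Group the active times by the power of two $h$ with $h\le|R_t|<2h$. Since $|R_t|>12\eta n$, there are at most $1/\eta$ groups. In each group use $z=3\eta\sqrt{n/(2h)}\le3\vartheta_t$ and $s=1/B$. By (4) and (5), each row fails with probability at most $e^{-\ell}$. For covering rows this uses $(1-z)(1-\eta)\ge1-4\vartheta_t$. Hence $\Pr[\neg E_1]\le\Gamma e^{-\ell}$.

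**Event $E_2$: at most $\eta B$ requests are large.** The value $Q$ is at least every profit in the first $n_0$ requests. So $E_2$ holds if these include one of the $\lceil\eta B\rceil$ requests with the greatest maximum profit. Thus $\Pr[\neg E_2]\le(1-\eta)^{\eta B}\le e^{-\ell}$.

**Event $E_3$: $\tilde\pi(x^\circ)\le\kappa M$.** Write $v_r=\pi(x^\circ_r)$ and $J=\lceil8\ell/\eta\rceil\le n$. Let $v$ be the $J$-th largest of the $v_r$, and put
$$W=\sum_r\min\{v_r,v\}\ge Jv.$$
Apply (4) to the truncated values $\min\{v_r,v\}$. It gives $\sum_{t\le n_0}v_{r_t}\ge\eta W/2$, except with probability $e^{-\eta J/8}\le e^{-\ell}$. (This is trivial if $v=0$.)

The solution $x^\circ$ has total knapsack size at most $m$. Scaling it by $1/m$ therefore shows that $Q\ge\eta W/(2m)$. Each of the top $J$ requests contributes at most $Q$ to $\tilde\pi(x^\circ)$, and the others contribute at most $W$ in total. So
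$$\tilde\pi(x^\circ)\le(J+2m/\eta)Q\le\Gamma^3Q\le\kappa M.$$
Thus $\Pr[\neg E_3]\le e^{-\ell}$.

**Event $E_4$: $\Phi_{n_1}\le e^\ell$.** After every step in profit mode, $\Phi_t\le2M\le e^\ell$. Once that mode ends, (13) makes $\Phi_t$ a nonnegative supermartingale until the first irregular time. Stop it just before that time and apply Markov's inequality. This gives $\Pr[E_1\setminus E_4]\le2Me^{-\ell}$.

Let $E=E_1\cap E_2\cap E_3\cap E_4$. Then
$$\Pr[\neg E]\le(\Gamma+2+2\Gamma^5)\,\Gamma^{-10}\le\min\{\delta,\eta^2\}.$$

### 4.3 Feasibility

Suppose $\Phi_t\le e^\ell=e^{\lambda\eta}$. Take the logarithm of a packing weight and use $\ln(1+y)\ge y/(1+\eta)$ on $[0,\eta]$. This gives
$$\sum_{n_0<\tau\le t}a_i(o_\tau)\le(1+\eta)(A+9\eta)\le1-3\eta. \tag{14}$$
Similarly, $-\ln(1-y)\le y/(1-\eta)$ on $[0,\eta]$. So on $E_4$,
$$\sum_{n_0<\tau\le n_1}c_i(o_\tau)\ge(1-\eta)(A-9\eta)\ge1-24\eta.$$
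On $E_2$, the substitutions for large requests change each row total by at most $\eta$. So on $E$ the safeguard is never used, and $\mathcal C$ holds.

### 4.4 Profit

Let $T\ge n_0$ be the largest time such that all of the steps $n_0+1,\dots,T$ are active, regular and in profit mode. The event $\{T\ge t\}$ belongs to $\mathcal F_{t-1}$. For $n_0<t\le T$, the choice of $o_t$ gives
$$\tilde\pi(o_t)\ge\tilde\pi(x^\circ_{r_t})+\kappa\big(\Phi_t-\Phi_t(x^\circ_{r_t})\big).$$
The number $\kappa$ is $\mathcal F_{n_0}$-measurable, and $\kappa m\le\eta^2P\le\eta V$. Summing and using (13), we obtain
$$\mathbb E\sum_{n_0<t\le T}\tilde\pi(o_t)\ \ge\ \mathbb E\Big[\sum_{n_0<t\le T}\tilde\pi(x^\circ_{r_t})+\kappa\Phi_T\Big]-\eta V. \tag{15}$$
The bracket is always nonnegative. On $E$, either $T=n_1$ or $\Phi_T>M$. By $E_3$, in both cases the bracket is at least $\sum_{t\text{ active}}\tilde\pi(x^\circ_{r_t})$.

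Define
$$U=\sum_{n_0<t\le T}\tilde\pi(o_t)+\sum_{t\text{ active},\ r_t\text{ large}}v_{r_t}.$$
The sum $\sum_{t\text{ active}}v_{r_t}$ has mean $AV$ and is at most $V$. So (15) gives
$$\mathbb EU\ge\mathbb E\Big[\mathbf 1_E\sum_{t\text{ active}}v_{r_t}\Big]-\eta V\ge(A-\eta^2-\eta)V\ge(1-16\eta)V.$$

Since $\Phi_T\le2M\le e^\ell$, inequality (14) shows that $o_{n_0+1},\dots,o_T$ always satisfy the packing rows. Hence $U\le P+V\le2V/\eta$. On $E$ we have $\mathrm{ALG}\ge U$. Therefore
$$\mathbb E[\mathrm{ALG}\cdot\mathbf 1_{\mathcal C}]\ge\mathbb EU-\eta^2\cdot2V/\eta\ge(1-18\eta)V\ge(1-\varepsilon)\mathrm{OPT}.\qquad∎$$

## 5. Proof of Theorem 3

Let $c_0=10^{-7}$, and put
$$B=\Big\lceil c_0\varepsilon^{-2}\ln\frac q{\varepsilon\delta}\Big\rceil,\qquad h=\lceil256\varepsilon B\rceil.$$
Take $\varepsilon_0\le1/400$ small enough that $\varepsilon B\ge1$ and $256\le h\le257\varepsilon B\le B/4$. Suppose an $(\varepsilon,\delta)$-good algorithm exists.

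**The instances.** Each covering row has $2B$ requests of its own, of three kinds.

- A *flexible* request offers either profit $1$ or coverage $1/B$ of its row.
- A *supply* request offers coverage $1/B$ of its row and no profit.
- An *empty* request offers only $\bot$.

Every row has $h$ flexible requests. A *rich* row also has $B$ supply and $B-h$ empty requests. A *poor* row instead has $B-h$ supply and $B$ empty requests. Every assignment of types to the rows gives a feasible instance, and $\mathrm{OPT}$ is $h$ times the number of rich rows. We tell the algorithm the row of every arriving request, which can only help it.

**The prefix.** Generate the order using independent uniform arrival times in $[0,1]$. The *prefix* consists of the requests arriving before time $1/4$. Let $F_i,S_i,D_i$ count the flexible, supply and empty requests of row $i$ in the prefix. For fixed types, these are independent binomial variables. Given all the counts, the prefix is uniformly ordered, whatever the types are.

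Call row $i$ *typical* if
$$F_i\ge h/8,\qquad S_i,D_i\le B/2,\qquad |S_i-D_i|\le h+2\sqrt B.$$
By Chebyshev's inequality, a row of either type is typical with probability at least $1-12/h-6/B-3/32\ge3/4$.

For typical counts, the likelihood ratio of poor to rich is
$$\frac{\binom{B-h}{S_i}\binom B{D_i}}{\binom B{S_i}\binom{B-h}{D_i}}=\frac{\prod_{0\le j<S_i}\big(1-\frac h{B-j}\big)}{\prod_{0\le j<D_i}\big(1-\frac h{B-j}\big)}.$$
The logarithm of each factor has absolute value at most $4h/B$, and all but $|S_i-D_i|$ factors cancel. So the ratio lies in $[e^{-R},e^R]$, where
$$R=4h(h+2\sqrt B)/B\le8h^2/B+4. \tag{16}$$

Call row $i$ *committed* if, on its flexible requests in the prefix, the algorithm puts total weight more than $\varepsilon B$ on non-covering options. Two facts follow.

- If a poor row is committed, then $\mathcal C$ fails.
- A typical uncommitted row earns at most $h-(h/8-\varepsilon B)\le h-h/16$.

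**Dependence on $\varepsilon$.** When all rows are rich, the expected loss is at most $\varepsilon qh$. So some row $i$ is typical and uncommitted with probability at most $16\varepsilon$. When only row $i$ is poor, the same event has probability at least $3/4-\delta\ge1/2$. The likelihood bound gives
$$e^{-R}\le32\varepsilon. \tag{17}$$

**Dependence on $q/\delta$.** Now choose the types independently and uniformly. A poor row earns at most $\varepsilon B$ on $\mathcal C$, and at most $h$ otherwise. Averaging the profit guarantee over the types gives
$$\frac h{16}\sum_i\Pr[i\text{ is rich, typical and uncommitted}]\le\frac{\varepsilon qh}2+q\varepsilon B+\delta qh.$$
So this sum of probabilities is at most $q(8\varepsilon+1/16+16\delta)\le q/8$.

Each row is rich and typical with probability at least $3/8$. Hence the number $X$ of typical committed rows satisfies $\mathbb EX\ge q/4$.

Condition on the prefix and on the algorithm's random bits. This determines which rows are typical and which are committed. The types remain independent, because the likelihood factors over the rows. Each typical row is poor with conditional probability at least $\rho=e^{-R}/2$. By concavity of $y\mapsto1-e^{-\rho y}$ on $[0,q]$,
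$$\delta\ge\mathbb E[1-e^{-\rho X}]\ge\frac{\mathbb EX}q\,(1-e^{-\rho q})\ge\frac{1-e^{-\rho q}}4.$$
Since $4\delta\le1/2$, this implies $\rho q\le8\delta$. That is,
$$e^{-R}\le16\delta/q. \tag{18}$$

Multiplying (17) and (18) gives $2R\ge\ln\frac q{\varepsilon\delta}-\ln512$. On the other hand, (16) and the choice of $c_0$ give
$$2R\le16\cdot257^2\varepsilon^2B+8\le\frac14\ln\frac q{\varepsilon\delta}+8.$$
These two bounds contradict each other when $\varepsilon_0$ is small enough. ∎
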